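\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\title{A short proof of the sharp bound for the second magnetic Steklov eigenvalue on rotationally invariant annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.}
We consider the magnetic Steklov problem on a rotationally invariant annulus, for a closed potential of flux $\nu\in\mathbb R$. Provenzano and Savo found the sharp upper bound for the second normalized eigenvalue at each flux, and showed that the largest of these bounds is attained by the critical catenoid at integer flux. We give a short proof of both facts, including the equality cases.

The second eigenvalue is governed by two quadratic polynomials, in which the ratio of the boundary lengths enters through one and the same term. Subtracting the polynomials removes the ratio, so that no optimization over it is needed. The argument also covers $\nu=0$, which is a theorem of Fraser and Schoen.

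\tableofcontents

\section{Introduction}

The subject of this note is the second eigenvalue of a magnetic Steklov problem on a Riemannian annulus $\Sigma$; definitions are collected in Section \ref{sec:mag}. We recall what is known without a magnetic potential, then state the theorem of Provenzano and Savo \cite{ps} and compare our proof with the earlier ones.

\subsection{The non-magnetic case}

Let $0=\sigma_1(\Sigma)<\sigma_2(\Sigma)\leq\cdots$ be the Steklov eigenvalues of $\Sigma$, and let $\bar\sigma_k(\Sigma)=|\partial\Sigma|\sigma_k(\Sigma)$ be the normalized ones. Denote by $M_0\approx 1.2$ the positive solution of $x\tanh x=1$. Up to scaling, the {\it critical catenoid} $\Sigma_c$ is the surface
$$
(\cosh t\cos\theta,\cosh t\sin\theta,t),\qquad |t|\leq M_0.
$$
It solves the following extremal problem, see \cite[Theorem 3.1]{fs1}.

\begin{theorem}[Fraser-Schoen, 2011]\label{thm:fs}
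Every rotationally invariant annulus satisfies $\bar\sigma_2(\Sigma)\leq\bar\sigma_2(\Sigma_c)=4\pi/M_0$.
\end{theorem}

The symmetry assumption was later removed in \cite{fs2}, while the higher eigenvalues of rotationally invariant annuli were treated by Fan, Tam and Yu \cite{fty}.

\subsection{Adding a magnetic flux}

A closed potential of flux $\nu$ gives rise to normalized eigenvalues $\bar\sigma_k(\Sigma,\nu)$, which depend on $\nu$ only through its distance from $\mathbb Z$. Throughout the paper, expressions such as $\nu\coth(\nu M)$ and $\nu/\sinh(\nu M)$ are extended to $\nu=0$ by continuity.

Let $\nu\in[0,\frac12)$. As $M$ runs through $(0,\infty)$, the left-hand side of
\begin{equation}\label{Mstar}
(1-\nu)\tanh((1-\nu)M)=\nu\coth(\nu M)
\end{equation}
increases from $0$ to $1-\nu$, and the right-hand side decreases from $+\infty$ to $\nu$. Hence there is exactly one solution $M^*=M^*(\nu)$, and we put
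$$
\sigma_2^*(\nu):=4\pi(1-\nu)\tanh((1-\nu)M^*)=4\pi\nu\coth(\nu M^*).
$$
Thus $M^*(0)=M_0$ and $\sigma_2^*(0)=4\pi/M_0$. We also put $\sigma_2^*(\frac12):=2\pi$.

\medskip

{\bf The upper bound.} It is proved in \cite{ps} that $\sigma_2^*(\nu)$ is the supremum of $\bar\sigma_2(\Sigma,\nu)$ over rotationally invariant annuli, and that it decreases with $\nu$. These are Theorem \ref{thm:main} and Lemma \ref{lem:flux} below. Together they give:

\begin{theorem}[Provenzano-Savo, 2023]\label{thm:cat}
If $\Sigma$ is a rotationally invariant annulus and $\nu\in\mathbb R$, then
$$
\bar\sigma_2(\Sigma,\nu)\leq\frac{4\pi}{M_0}.
$$
Equality occurs exactly when $\nu\in\mathbb Z$ and $\Sigma$ is $\sigma$-homothetic to $\Sigma_c$.
\end{theorem}

{\bf Earlier proofs.} The spectrum depends on two parameters, the conformal modulus and the ratio of the boundary lengths. The proofs in \cite{fs1,fty,ps} first fix the ratio and find the modulus at which two eigenvalue branches cross. They then differentiate the value at the crossing as the ratio varies. In \cite[Section 3]{fs1} and \cite[Appendix C]{ps} this is done along an implicitly defined family of catenoidal slabs.

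The closest argument to ours is in \cite[Section 2]{fty}. There the explicit eigenvalues are differentiated in both parameters, and the sign of the derivative along the crossing curve comes from the monotonicity of $\sinh(x)/x$, a fact which we also use. Both \cite{fty} and \cite{ps} study the dependence of the crossing value on the frequencies (for us, on the flux) by implicit differentiation.

\medskip

{\bf The present proof.} Separation of variables attaches a quadratic polynomial $P_s$ to each frequency $s=|k-\nu|$, as in the papers above. We never solve for its roots. The position of $\sigma_2$ in the spectrum gives
$$
P_\nu(\sigma_2)\leq 0\leq P_{1-\nu}(\sigma_2),
$$
and the difference $P_{1-\nu}-P_\nu$ has degree one and does not involve the boundary lengths. This bounds $\sigma_2$ by an explicit decreasing function of the modulus, and settles the moduli above $M^*$. A single test vector settles the remaining ones. The dependence on the flux is read off from the graph of $t/\cosh t$.

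From outside we use only the discreteness of the spectrum, the smoothness of the eigenfunctions and the conformal invariance of the modulus. In particular Theorem \ref{thm:fs} is reproved.

\medskip

Section \ref{sec:mag} fixes the notation. Section \ref{sec:spec} locates the second eigenvalue, and Section \ref{sec:bound} contains the statements of the upper bounds. The proofs for these last two sections are given in Appendices \ref{app:spec} and \ref{app:bound}.

\section{The magnetic Steklov problem on annuli}\label{sec:mag}

Given a real one-form $A$ on $\Sigma$, set $d^Au=du-iuA$ and $\Delta_A=(d^A)^*d^A$. With $N$ the outer unit normal, the problem
\begin{equation}\label{steklov}
\begin{cases}
\Delta_Au=0 & {\rm in\ }\Sigma\\
d^Au(N)=\sigma u & {\rm on\ }\partial\Sigma
\end{cases}
\end{equation}
has a discrete spectrum $0\leq\sigma_1\leq\sigma_2\leq\cdots$, listed with complex multiplicity.

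A {\it rotationally invariant annulus} is a cylinder $[-M,M]\times\mathbb S^1$ with a metric $f(t)^2(dt^2+d\theta^2)$, where $f$ is smooth and positive. The number $M$ is its {\it conformal modulus}. We write $\Gamma_M$ for the flat cylinder, corresponding to $f=1$.

A closed form of flux $\nu$ can be written $A=\nu\,d\theta+d\varphi$. Multiplication of $u$ by $e^{i\varphi}$ and by $e^{in\theta}$, $n\in\mathbb Z$, together with complex conjugation, shows that the spectrum depends only on ${\rm dist}(\nu,\mathbb Z)$. We may therefore take
$$
A=\nu\,d\theta,\qquad \nu\in\left[0,\tfrac12\right].
$$
We denote the eigenvalues by $\sigma_k(\Sigma,\nu)$, and set $\bar\sigma_k(\Sigma,\nu)=|\partial\Sigma|\sigma_k(\Sigma,\nu)$.

\begin{defi}[$\sigma$-homothety]
Two annuli are {\rm $\sigma$-homothetic} if they are related by a conformal diffeomorphism whose conformal factor takes a single value on the whole boundary.
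\end{defi}

Such a map preserves the modulus and the ratio of the boundary lengths. Hence a rotationally invariant annulus is $\sigma$-homothetic to $\Gamma_M$ precisely when it has modulus $M$ and $f(M)=f(-M)$. For example, $\Sigma_c$ has $f=\cosh t$ and is $\sigma$-homothetic to $\Gamma_{M_0}$.

\section{Spectrum of rotationally invariant annuli}\label{sec:spec}

Since $\bar\sigma_k$ is scale invariant, we assume from now on that $|\partial\Sigma|=4\pi$. Then $\bar\sigma_k=4\pi\sigma_k$ and
$$
f(\pm M)=1\pm\eta\qquad\text{for some }\eta\in(-1,1).
$$
For $s\geq0$ let
$$
p_s=s\tanh(sM),\qquad q_s=s\coth(sM),
$$
so that $p_s<q_s$, $\ p_sq_s=s^2$ and $p_s+q_s=2s\coth(2sM)$. Define
\begin{equation}\label{P}
\begin{aligned}
P_s(\sigma)&:=(p_s-\sigma)(q_s-\sigma)-\eta^2\sigma^2\\
&\phantom{:}=(1-\eta^2)\sigma^2-2s\coth(2sM)\,\sigma+s^2.
\end{aligned}
\end{equation}
The leading coefficient is positive and does not depend on $s$.

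\begin{prop}[Second eigenvalue]\label{prop:spec}
The polynomial $P_s$ has real roots $\sigma_s^-\leq\sigma_s^+$, and for $\nu\in[0,\frac12]$ the eigenvalue $\sigma_2=\sigma_2(\Sigma,\nu)$ equals $\min\{\sigma_\nu^+,\sigma_{1-\nu}^-\}$. Moreover:
\begin{enumerate}[a)]
\item $\sigma_2\leq p_{1-\nu}$;
\item $P_\nu(\sigma_2)\leq0\leq P_{1-\nu}(\sigma_2)$;
\item if $\eta=0$, then $\sigma_2=\min\{q_\nu,p_{1-\nu}\}$.
\end{enumerate}
\end{prop}

See Appendix \ref{app:spec} for the proof.

\section{Sharp upper bound for the second normalized eigenvalue}\label{sec:bound}

The main result is the following bound for a fixed flux. For $0<\nu<\frac12$ it is \cite[Theorem 22]{ps}.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a rotationally invariant annulus and let $\nu\in[0,\frac12]$. Then
$$
\bar\sigma_2(\Sigma,\nu)\leq\sigma_2^*(\nu).
$$
For $\nu<\frac12$, equality occurs exactly when $\Sigma$ is $\sigma$-homothetic to $\Gamma_{M^*(\nu)}$. For $\nu=\frac12$ the inequality is strict, and $\bar\sigma_2(\Gamma_M,\frac12)\to2\pi$ as $M\to\infty$.
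\end{theorem}

The next lemma, which corresponds to \cite[Lemmas 20 and 21]{ps}, compares different fluxes.

\begin{lemma}\label{lem:flux}
The function $M^*$ is an increasing homeomorphism from $[0,\frac12)$ onto $[M_0,\infty)$. The function $\sigma_2^*$ is continuous and strictly decreasing on $[0,\frac12]$.
\end{lemma}

Both are proved in Appendix \ref{app:bound}. They imply Theorem \ref{thm:cat}: with $\nu'={\rm dist}(\nu,\mathbb Z)$ we have
$$
\bar\sigma_2(\Sigma,\nu)=\bar\sigma_2(\Sigma,\nu')\leq\sigma_2^*(\nu')\leq\sigma_2^*(0)=\frac{4\pi}{M_0},
$$
and both inequalities are equalities exactly when $\nu'=0$ and $\Sigma$ is $\sigma$-homothetic to $\Gamma_{M_0}$, that is, to $\Sigma_c$.

\appendix

\section{Proofs of Section \ref{sec:spec}}\label{app:spec}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
In the coordinates $(t,\theta)$, problem \eqref{steklov} reads
$$
\partial_t^2u+(\partial_\theta-i\nu)^2u=0,\qquad \pm\partial_tu=\sigma(1\pm\eta)u\quad\text{at }t=\pm M.
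$$
No coefficient depends on $\theta$, so each Fourier component of an eigenfunction solves the same problem. The eigenspaces are therefore spanned by functions $v(t)e^{ik\theta}$, $k\in\mathbb Z$, where $v''=s^2v$ and $s=|k-\nu|$. Write
$$
v(t)=a\,\frac{\cosh(st)}{\cosh(sM)}+b\,\frac{\sinh(st)}{\sinh(sM)},
$$
the last quotient being $t/M$ if $s=0$. Then $v(\pm M)=a\pm b$ and $\pm v'(\pm M)=p_sa\pm q_sb$. The sum and the difference of the two boundary conditions give
$$
\begin{pmatrix}p_s&0\\0&q_s\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix}
=\sigma\begin{pmatrix}1&\eta\\\eta&1\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix}.
$$
Both matrices are real symmetric, and the second is positive definite. The characteristic polynomial of this system is $P_s$, so its roots $\sigma_s^-$ and $\sigma_s^+$ are the minimum and the maximum on $\mathbb R^2\setminus\{0\}$ of
$$
R_s(a,b)=\frac{p_sa^2+q_sb^2}{a^2+2\eta ab+b^2}.
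$$
The spectrum, with multiplicity, is the list of all $\sigma^\pm_{|k-\nu|}$, $k\in\mathbb Z$.

Since $x\tanh x$ and $x\coth x$ increase on $[0,\infty)$, so do $p_s$ and $q_s$ as functions of $s$. Hence $\sigma_s^-$ is non-decreasing in $s$. Now $|k-\nu|$ equals $\nu$ for $k=0$, equals $1-\nu\geq\nu$ for $k=1$, and is at least $1-\nu$ for every other $k$. It follows that
$$
\sigma_1=\sigma_\nu^-,\qquad \sigma_2=\min\{\sigma_\nu^+,\sigma_{1-\nu}^-\}.
$$
Part $a)$ follows from $\sigma_{1-\nu}^-\leq R_{1-\nu}(1,0)=p_{1-\nu}$. Part $b)$ holds because $\sigma_2$ lies between the roots of $P_\nu$ and does not exceed the smaller root of $P_{1-\nu}$. For $c)$, note that $\sigma_s^-=p_s$ and $\sigma_s^+=q_s$ when $\eta=0$.
\end{proof}

\section{Proofs of Section \ref{sec:bound}}\label{app:bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We refer to the three parts of Proposition \ref{prop:spec} as $a)$, $b)$, $c)$. If $\nu=\frac12$, then $a)$ gives $\bar\sigma_2\leq2\pi\tanh(M/2)<2\pi$. By $c)$ the first inequality is an equality for $\Gamma_M$, and this case is complete.

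Let $\nu<\frac12$ and $\lambda:=\sigma_2^*(\nu)/4\pi$. By definition,
\begin{equation}\label{cross}
p_{1-\nu}=q_\nu=\lambda\qquad\text{when }M=M^*.
\end{equation}
We must show that $\sigma_2\leq\lambda$, with equality exactly when $M=M^*$ and $\eta=0$.

\medskip

{\bf Case 1: $M\leq M^*$.} By $a)$,
$$
\sigma_2\leq p_{1-\nu}=(1-\nu)\tanh((1-\nu)M)\leq\lambda.
$$
If $\sigma_2=\lambda$, then $M=M^*$ and $\sigma_2=p_{1-\nu}$. In that case $b)$ gives $0\leq P_{1-\nu}(\sigma_2)=-\eta^2\lambda^2$, hence $\eta=0$. Conversely, if $M=M^*$ and $\eta=0$, then $\sigma_2=\lambda$ by $c)$ and \eqref{cross}.

\medskip

{\bf Case 2: $M>M^*$.} By $b)$ and \eqref{P},
\begin{equation}\label{key}
0\leq P_{1-\nu}(\sigma_2)-P_\nu(\sigma_2)=1-2\nu-h(M)\,\sigma_2,
\end{equation}
where
$$
h(M):=(p_{1-\nu}+q_{1-\nu})-(p_\nu+q_\nu)=2(1-\nu)\coth(2(1-\nu)M)-2\nu\coth(2\nu M).
$$
From \eqref{cross} and $p_sq_s=s^2$ we get
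$$
h(M^*)=\Big(\lambda+\frac{(1-\nu)^2}{\lambda}\Big)-\Big(\frac{\nu^2}{\lambda}+\lambda\Big)=\frac{1-2\nu}{\lambda}>0.
$$
Since $\sinh(x)/x$ is strictly increasing and $\nu<1-\nu$,
$$
h'(M)=\Big(\frac{2\nu}{\sinh(2\nu M)}\Big)^2-\Big(\frac{2(1-\nu)}{\sinh(2(1-\nu)M)}\Big)^2>0.
$$
Thus $h(M)>(1-2\nu)/\lambda$, and \eqref{key} yields $\sigma_2<\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flux}]
For $0<\nu<\frac12$ put $y=M$ and $x=(1-2\nu)M$, so that $(1-\nu)M=\frac{y+x}2$ and $\nu M=\frac{y-x}2$. After clearing denominators, the product formulas turn \eqref{Mstar} into
$$
(y+x)(\cosh y-\cosh x)=(y-x)(\cosh y+\cosh x),
$$
which is equivalent to
\begin{equation}\label{xy}
\frac{x}{\cosh x}=\frac{y}{\cosh y}.
\end{equation}
(An equivalent identity is noted in \cite[Appendix C]{ps}. Equation \eqref{xy} is the classical condition for two catenoids to span the same pair of coaxial circles.)

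The function $t/\cosh t$ has derivative $(1-t\tanh t)/\cosh t$. It rises strictly from $0$ on $[0,M_0]$, and falls strictly to $0$ on $[M_0,\infty)$. So for each $y\geq M_0$ equation \eqref{xy} has exactly one solution $x(y)\in(0,M_0]$, and $x(y)$ decreases continuously and strictly from $M_0$ to $0$. Consequently
$$
\nu(y):=\frac12\Big(1-\frac{x(y)}{y}\Big)
$$
is an increasing homeomorphism from $[M_0,\infty)$ onto $[0,\frac12)$. By the equivalence above, and since $M^*(0)=M_0$, its inverse is $M^*$. This is the first assertion.

Now let $x=x(y)$. By \eqref{xy} we have $\cosh x+\cosh y=\frac{x+y}{y}\cosh y$. Therefore
$$
\frac{\sigma_2^*(\nu(y))}{2\pi}
=\frac{x+y}{y}\tanh\frac{x+y}2
=\frac{x+y}{y}\cdot\frac{\sinh x+\sinh y}{\cosh x+\cosh y}
=\frac{\sinh x+\sinh y}{\cosh y}.
$$
Call the last expression $S(x,y)$. The function $S(x(y),y)$ is continuous and tends to $1$ as $y\to\infty$, so $\sigma_2^*$ is continuous on $[0,\frac12]$.

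As a function of two independent variables, $S$ increases with $x$, and
$$
\frac{\partial S}{\partial y}=\frac{1-\sinh x\sinh y}{\cosh^2y}.
$$
At $x=x(y)$, using \eqref{xy} and $y\geq M_0$, we find
$$
\sinh x\sinh y>x\sinh y=y\tanh y\,\cosh x>1.
$$
Hence $S(x(y),\cdot)$ is strictly decreasing on $[y,\infty)$. For $y'>y$ we conclude that
$$
S(x(y'),y')<S(x(y),y')<S(x(y),y).
$$
Thus $\sigma_2^*$ is strictly decreasing on $[0,\frac12)$ and, by continuity, on $[0,\frac12]$.
\end{proof}

\end{document}
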